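\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Integrable gravitational and electrostatic potentials\\ with integrals of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All potentials that are harmonic outside a ball in three-dimensional Euclidean space, vanish at infinity and are integrable by means of integrals polynomial in the momenta are determined. The order of the integrals is arbitrary and no symmetry is assumed. The answer is the same in classical and in quantum mechanics. It consists of Euler's two-centre potentials, with real, complex conjugate or coalescing centres, and one triaxial family that separates in ellipsoidal coordinates. For every other axially symmetric potential of this kind, each polynomial integral is a polynomial in the energy and the axial angular momentum.
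\end{abstract}

\section{Introduction}

This article determines which bounded distributions of mass or charge create an exterior field in which the motion of a particle is integrable, with integrals that are polynomials of any order in the momenta.

We consider the Hamiltonian
\begin{equation}\label{H}
H=\tfrac12\,p\cdot p+V(x),\qquad x,p\in\mathbb{R}^3 .
\end{equation}
Throughout, $V$ is an \emph{exterior potential}: a real function, not identically zero, that is harmonic outside a ball and tends to zero at infinity. After enlarging the ball we can write it as a single layer potential,
\begin{equation}\label{mu}
V(x)=\int\frac{d\mu(y)}{|x-y|},
\end{equation}
with a real signed measure $\mu$ on a sphere $|y|=r_0$. The total mass of $\mu$ may vanish.

A classical integral of order $N$ is a polynomial of degree $N$ in $p$ that Poisson commutes with $H$. In quantum mechanics $p$ is replaced by $-i\hbar\nabla$, and an integral is a differential operator of order $N$ that commutes with $H$. In both cases the coefficients are smooth complex functions, which need only be defined for large $|x|$. We call $H$ \emph{integrable} if it has two commuting integrals $X,Y$ such that $H,X,Y$ are algebraically independent. Functionally independent integrals are algebraically independent, so this covers Liouville integrability by polynomial integrals.

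The oldest example after the Kepler problem is Euler's problem of two fixed centres,
\begin{equation}\label{E1}
V=\frac{m_1}{\sqrt{x_1^2+x_2^2+(x_3-a)^2}}+\frac{m_2}{\sqrt{x_1^2+x_2^2+(x_3+a)^2}} .
\end{equation}
Here either $a,m_1,m_2$ are real, or $a$ is imaginary and $m_2=\bar m_1$. The first case also describes the hydrogen molecular ion \cite{EH}. The second is used as a model of the field of an oblate planet \cite{Vinti,AGD}. When the centres coalesce one obtains a point mass with a dipole,
\begin{equation}\label{E2}
V=\frac{m}{|x|}+\frac{d\,x_3}{|x|^3}.
\end{equation}
There is also a separable harmonic potential without axial symmetry, which to our knowledge is due to Madden \cite{Madden}. Let $\alpha_1,\alpha_2,\alpha_3$ be distinct positive numbers, and let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the roots of $\sum_i x_i^2/(\alpha_i+\lambda)=1$. The potential is
\begin{equation}\label{E3}
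V=\frac{m\sqrt{(\lambda_1+\alpha_1)(\lambda_1+\alpha_2)(\lambda_1+\alpha_3)}}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)} .
\end{equation}

Commuting integrals of second order are tied to separation of variables and are well understood \cite{MSVW}. Will \cite{Will} and Markakis \cite{Markakis} showed that, among potentials with axial and equatorial symmetry, a third integral of second order singles out (\ref{E1}) with $m_1=m_2$. Under the same symmetry assumptions Markakis showed that integrals of fourth order give nothing new. In another direction, nonintegrability is known for particular fields in classes of integrals wider than ours. Examples are a point mass with a quadrupole \cite{IS} and problems with three or more fixed centres \cite{BN,KT}. We know of no earlier result that treats all exterior potentials and all orders, even under axial symmetry.

We prove that (\ref{E1})--(\ref{E3}) is the complete list, in classical and in quantum mechanics. The starting point is the analysis of $N$th order integrals in the plane by Post and Winternitz \cite{PW}. They show that the leading term of an integral lies in the enveloping algebra of the Euclidean algebra, and that the next determining equation imposes a linear condition on the potential which does not involve $\hbar$. The later conditions are nonlinear and in general do involve $\hbar$. For exterior potentials we obtain the linear condition and one quadratic condition in closed form for all $N$, and neither contains $\hbar$. The first makes the generating function of the multipole moments rational. The second allows it at most two poles.

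Three other ideas are borrowed. Obstructions to polynomial integrals have long been drawn from perturbation theory \cite{Kozlov}. The description of lines and harmonic functions through null planes goes back to Whittaker and Hitchin \cite{Whittaker,Hitchin}. The passage from independent integrals to their leading terms in Lemma \ref{count} is modelled on Ziglin's lemma \cite{Ziglin}.

The two compatibility conditions are derived in Section 2 for classical integrals and in Section 3 for quantum ones. They are solved in Section 4, which contains the classification. Axially symmetric fields, fixed centres and planetary fields are treated in Section 5. Section 6 sums up and lists what remains open.

\section{Classical integrals and their compatibility conditions}

We use the bracket $\{A,B\}=\partial_xA\cdot\partial_pB-\partial_pA\cdot\partial_xB$ and put $D=p\cdot\partial_x$. Let $X$ be an integral of order $N$. Let $\Phi,X_1,X_2$ be its parts of degrees $N,N-2,N-4$ in $p$, a part of negative degree being zero. The equation $\{X,H\}=0$ contains the determining equations
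\begin{equation}\label{det}
D\Phi=0,\qquad DX_1=\{V,\Phi\},\qquad DX_2=\{V,X_1\}.
\end{equation}

A pair $(x,p)$ with $|p|=1$ determines an oriented line. Functions annihilated by $D$ descend to the four-dimensional space $Z$ of oriented lines, and so does their Poisson bracket. For a point $y$ we put
\[
t_y=(x-y)\cdot p,\qquad b_y=x-y-t_yp,\qquad L_y^2=b_y\cdot b_y,\qquad r_y^2=t_y^2+L_y^2 ,
\]
and we omit the subscript when $y=0$. Thus the line is $x=b+tp$ and $L$ is its distance from the origin. We only use lines with $L$ large compared with $r_0$. Let $\gamma_\pm$ be the positively oriented circles $|t\mp iL|=L/2$ in the complex $t$-plane. We define two functions of the line,
\begin{align}
\chi&=\int\log L_y^2\,d\mu(y),\label{chi}\\
K&=\iint\oint_{\gamma_+}\Bigl(1+\frac{b_y\cdot b_{y'}}{L_y^2L_{y'}^2}\,t_yt_{y'}\Bigr)\frac{dt}{r_yr_{y'}}\,d\mu(y)\,d\mu(y'),\label{K}
\end{align}
where $r_yr_{y'}$ denotes the branch close to $r^2$.

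\begin{theorem}\label{classical}
The leading term $\Phi$ of a classical integral of order $N$ has the following properties.
\begin{enumerate}
\item[(i)] It is a homogeneous polynomial of degree $N$ in the components of $p$ and $x\times p$.
\item[(ii)] For each unit vector $p$, the bracket $\{\chi,\Phi\}$ is a polynomial in $x$.
\item[(iii)] $\{K,\Phi\}=0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} We use the standard description of Killing tensors of flat space \cite{Thompson}. If $F$ is a homogeneous polynomial of degree $n$ in $p$ and $DF=0$ over a connected open set, then $F$ is a polynomial of degree $n$ in $p$ and $x\times p$. This gives (i). It also shows that $D$ is injective on those $F$ whose coefficients are homogeneous polynomials of degree $n+1$ in $x$. Hence, for arbitrary $F$ of degree $n$ in $p$:
\begin{quote}
$(*)$ the derivatives of order $n+1$ of the coefficients of $F$ are constant linear combinations of the derivatives of order $n$ of the coefficients of $DF$.
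\end{quote}

\emph{The linear condition.} The derivation $\{\cdot,\Phi\}$ is tangent to $|p|=1$ and commutes with $D$. Since $D\log(r_y+t_y)=1/r_y$, the function
\begin{equation}\label{const}
X_1-\int\{\log(r_y+t_y),\Phi\}\,d\mu(y)
\end{equation}
is constant along each line. So are $\{t_y,\Phi\}$ and $\{L_y^2,\Phi\}$. It follows that the integral in (\ref{const}) tends to $0$ as $t\to+\infty$. Because $r_y+t_y=L_y^2/(r_y-t_y)$, it tends to $\{\chi,\Phi\}$ as $t\to-\infty$. The convergence is uniform under small complex translations of $x$, so it also holds for all $x$-derivatives. The derivatives of order $k$ of the coefficients of $\{V,\Phi\}$ are $O(r^{N-2-k})$. By $(*)$, the derivatives of order $N$ of the coefficients of $X_1$ are $O(1/r)$. We differentiate (\ref{const}) $N$ times with respect to $x$ and compare the two limits. All $x$-derivatives of order $N$ of $\{\chi,\Phi\}$ vanish, which proves (ii).

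\emph{The quadratic condition.} By (\ref{mu}), $V$ continues analytically along every path in
\[
\mathcal U=\{x\in\C^3:\ |x\cdot x|>2r_0\|x\|+r_0^2\},
\]
and $rV$ is single valued there. By (\ref{det}) and $(*)$, the functions $X_1$ and $X_2$ continue along the same paths. For large $L$, the points $b+tp$ with $t$ on or outside the circles $\gamma_\pm$ lie in $\mathcal U$. Let $T$ denote continuation around $\gamma_+$, joined to $t=0$ along the imaginary axis. Then $TV=-V$.

The second equation in (\ref{det}) gives $D(X_1+TX_1)=0$. Thus $X_1=X_1'+\Phi'$, where $\Phi'$ is a polynomial in $p$ and $x\times p$, and $TX_1'=-X_1'$. In particular $T^2X_1=X_1$. Therefore $\kappa=T^2X_2-X_2$ is annihilated by $D$, and it is a polynomial in $(x,p)$, homogeneous of degree $N-4$ in $p$. This polynomial does not depend on the line used to define $T$, since the loops form a connected family. We integrate the third equation in (\ref{det}) twice around $\gamma_+$. The term $\{V,\Phi'\}$ changes sign after one turn and drops out, leaving
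\begin{equation}\label{kappa}
\kappa=2\oint_{\gamma_+}\{V,X_1'\}\,dt .
\end{equation}

Put $S(x,p)=-\frac12\oint V(x+\tau p)\,d\tau$, where the path starts at $\tau=0$ and makes one turn around $\gamma_+$. Then $DS=V$ and $TS=-S$. The difference $X_1'-\{S,\Phi\}$ is constant along the line and changes sign under $T$, so it is zero. The Jacobi identity gives
\[
2\{V,\{S,\Phi\}\}=\{\{V,S\},\Phi\}+D\{S,\{S,\Phi\}\} .
\]
For $u=\partial_xS$ we have $Du=\nabla V$ and $D\,\partial_pS=-u$, whence
\[
\{V,S\}=u\cdot u+D(u\cdot\partial_pS).
\]
The functions $\{S,\{S,\Phi\}\}$ and $u\cdot\partial_pS$ are invariant under $T$. The maps $(x,p)\mapsto(x+\tau p,p)$ are canonical and preserve $\Phi$. Hence (\ref{kappa}) becomes $\kappa=\{\oint_{\gamma_+}u\cdot u\,dt,\Phi\}$. The conditions $Du=\nabla V$ and $Tu=-u$ determine $u$, and for $|p|=1$ they are satisfied by
\[
u=\int\Bigl(p-\frac{t_y}{L_y^2}\,b_y\Bigr)\frac{d\mu(y)}{r_y}.
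\]
Thus $\kappa=\{K,\Phi\}$.

It remains to compare parities. Outside $\gamma_\pm$ the function $u\cdot u$ is holomorphic in $t$, and it equals $\mathrm{const}+O(t^{-2})$ at infinity. Its integrals over $\gamma_+$ and $\gamma_-$ are therefore opposite. Reversal of $p$ leaves $u\cdot u$ unchanged, exchanges the two circles and changes the sign of $dt$. So $K$ is even in $p$, and $\{K,\Phi\}$ has parity $(-1)^{N+1}$. Since $\kappa$ has parity $(-1)^N$, both vanish. Q.E.D.

\section{Quantum integrals and their compatibility conditions}

That the linear condition survives quantization is the three-dimensional analogue of \cite[Corollary 3]{PW}. For exterior potentials the quadratic condition survives as well.

\begin{theorem}\label{quantum}
The principal symbol $\Phi$ of a quantum integral of order $N$ has the properties (i)--(iii) of Theorem \ref{classical}.
\end{theorem}

\noindent{\bf Proof.} Let $X$ be the Weyl symbol of the integral, a polynomial in $p$ with leading term $\Phi$. By Moyal's formula the integral commutes with $H$ if and only if
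\[
DX=\sum_{k\ge0}\frac{(-\hbar^2/4)^k}{(2k+1)!}\sum_{i_0,\dots,i_{2k}}
\frac{\partial^{2k+1}V}{\partial x_{i_0}\cdots\partial x_{i_{2k}}}\,
\frac{\partial^{2k+1}X}{\partial p_{i_0}\cdots\partial p_{i_{2k}}} .
\]
The first two equations in (\ref{det}) are unchanged. The third becomes
\[
DX_2=\{V,X_1\}-\frac{\hbar^2}{24}\sum_{i,j,k}V_{x_ix_jx_k}\Phi_{p_ip_jp_k}.
\]
The correction is linear in $V$ with polynomial coefficients. It continues analytically in $\mathcal U$ and changes sign under $T$. It therefore drops out of (\ref{kappa}) together with $\{V,\Phi'\}$, and the rest of the proof is the same. Q.E.D.

\section{Integrable exterior potentials}

We can now state the classification.

\begin{theorem}\label{main}
For an exterior potential $V$ and any fixed $\hbar>0$ the following are equivalent.
\begin{enumerate}
\item[(a)] The classical Hamiltonian (\ref{H}) is integrable.
\item[(b)] The quantum Hamiltonian (\ref{H}) is integrable.
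\item[(c)] After a Euclidean motion, $V$ is one of the potentials (\ref{E1}), (\ref{E2}), (\ref{E3}).
\end{enumerate}
In these cases the integrals can be chosen of order at most two.
\end{theorem}

We call a function on $Z$ \emph{regular} if it is the restriction of a polynomial in $p$ and $x\times p$. We call it \emph{admissible} if, in addition, it is even or odd in $p$ and satisfies (ii) and (iii). Leading terms of classical and quantum integrals are admissible.

The proof uses five lemmas and the following complex coordinates on $Z$. Put
\[
n(z_+,z_-)=\tfrac12\bigl(1-z_+z_-,\ i(1+z_+z_-),\ z_++z_-\bigr),\qquad e(z)=n(z,z),
\]
and write $e_\pm=e(z_\pm)$ and $\delta=z_+-z_-$. Then
\[
e_\pm\cdot e_\pm=e_\pm\cdot n=0,\qquad e_+\cdot e_-=-\delta^2/2,\qquad n\cdot n=\delta^2/4 .
\]
A generic complex line is the intersection of two null planes $e_\pm\cdot x=\omega_\pm$. With $a_\pm=\omega_\pm-e_\pm\cdot y$ we have
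\begin{equation}\label{pb}
p=\frac{2n}{\delta},\qquad b_y=-\frac{2}{\delta^2}(a_+e_-+a_-e_+),\qquad L_y^2=-\frac{4a_+a_-}{\delta^2}.
\end{equation}
Reversal of $p$ exchanges $(z_+,\omega_+)$ and $(z_-,\omega_-)$. We also use the coordinates $(z,\omega,\rho,J)$ defined by
\[
z_\pm=z\pm1/\rho,\qquad \omega_\pm=\omega\pm\ve,\qquad \ve=J/\rho^2 .
\]
Since $\partial p/\partial z_\pm=\mp2e_\mp/\delta^2$, we find
\begin{equation}\label{form}
x\cdot dp=\frac{2}{\delta^2}(\omega_+\,dz_--\omega_-\,dz_+)=\omega\,d\rho+J\,dz .
\end{equation}
The Poisson bracket on $Z$ is therefore the sum of
\[
\{A,B\}_1=A_\omega B_\rho-A_\rho B_\omega,\qquad \{A,B\}_2=A_JB_z-A_zB_J .
\]
We give $z,\omega,\rho,J$ the weights $0,0,1,2$, so that $\{\,,\}_k$ lowers the weight by $k$.

By (\ref{pb}), a regular function $\Phi\ne0$ is a polynomial in $z_\pm,\omega_\pm,1/\delta$, and hence in $z,\omega,J,\rho^{\pm1}$. Let $w$ be the highest weight that occurs in it, and let $\hat\Phi$ be the component of that weight. Equivalently, $w$ is the order of the pole of $\Phi$ at $\delta=0$ for fixed $\omega_\pm$.

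\begin{lemma}\label{top}
For a regular function $\Phi\neq0$ there are integers $\nu,j\ge0$ with $w=\nu+2j$, and a polynomial $Q(z,\omega)\ne0$ of degree at most $\nu$ in $\omega$, such that
\begin{equation}\label{hat}
\hat\Phi=\rho^\nu J^j\bigl(Q(z,\omega)+O(\ve)\bigr).
\end{equation}
If $\nu=0$, then $\hat\Phi=Q(z)J^j$. If $w=0$, then $\Phi$ is constant.
\end{lemma}

\noindent{\bf Proof.} Let $z_+\to\infty$ with $\omega_+/z_+^2$, $z_-$ and $\omega_-$ fixed. By (\ref{pb}), $p$ and $b$ remain bounded, and so does $\Phi$. The coefficient of $\omega_+^k$ in the polynomial $\delta^w\Phi$ is thus $O(z_+^{w-2k})$, and it vanishes if $2k>w$. The same holds with $+$ and $-$ exchanged. In particular $w\ge0$, and $\Phi$ is constant if $w=0$.

It follows that $\hat\Phi=\rho^wP(z,\omega_+,\omega_-)$, where $P$ has degree at most $w/2$ in each of $\omega_\pm$. Write $P=\ve^jP_1$ with $j$ maximal and put $\nu=w-2j$. Then $P_1$ has degree at most $\nu/2$ in each of $\omega_\pm$, and we take $Q=P_1(z,\omega,\omega)$. Q.E.D.

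\medskip
We call $\nu$ the \emph{index} of $\Phi$.

\begin{lemma}\label{count}
Two commuting regular functions of index zero and equal weight have proportional top components. If $H$ is integrable, classically or quantum mechanically, then there is an admissible function of positive index.
\end{lemma}

\noindent{\bf Proof.} Let the top components be $Q_1(z)J^j$ and $Q_2(z)J^j$. For $j=0$ both are constant. In general they have zero bracket $\{\,,\}_1$ with every function. The component of weight $4j-2$ in the bracket of the two functions is therefore $jJ^{2j-1}(Q_1Q_2'-Q_1'Q_2)$. This proves the first statement.

Let $H,X,Y$ have orders at most $N_0$. The polynomials of degree at most $k$ in them form a space of dimension $\binom{k+3}{3}$, filtered by order. For some $N\le kN_0$, the leading terms of order $N$ therefore form, together with zero, a space $\mathcal L$ with
\[
\dim\mathcal L\ge\binom{k+3}{3}\Big/(kN_0+1).
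\]
The elements of $\mathcal L$ Poisson commute. Being homogeneous in $p$, they are determined by their restrictions to $Z$. Suppose that all of them have index zero. They have degree at most $N$ in $x$, hence in $(\omega_+,\omega_-)$, so their weights lie among $0,2,\dots,2N$. By the first statement each weight contributes at most one dimension. Thus $\dim\mathcal L\le kN_0+1$, which is false for large $k$. Q.E.D.

\medskip
The multipole moments of $V$ are encoded in the polynomials $M_\ell(e)=\int(e\cdot y)^\ell d\mu(y)$ on the cone $e\cdot e=0$. Indeed, the term of degree $-\ell-1$ in $V$ is $Y_\ell(x)/r^{2\ell+1}$, where the harmonic polynomial $Y_\ell$ restricts on the cone to a fixed nonzero multiple of $M_\ell$. A harmonic polynomial is determined by this restriction, so the $M_\ell$ determine $V$. For $e=e(z)$ and $|\omega|>r_0\|e\|$ we introduce
\[
f=\int\log(\omega-e\cdot y)\,d\mu,\qquad
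g=f_\omega=\sum_{\ell\ge0}\frac{M_\ell(e)}{\omega^{\ell+1}},\qquad
\varphi=\int\frac{d\mu}{\sqrt{\omega-e\cdot y}} .
\]
In the next three lemmas we assume that there is an admissible function $\Phi$ of index $\nu>0$, and we use the notation (\ref{hat}).

\begin{lemma}\label{rational}
The functions $g$ and $f_z$ are rational in $(z,\omega)$.
\end{lemma}

\noindent{\bf Proof.} By (\ref{chi}) and (\ref{pb}), $\chi=f(z_+,\omega_+)+f(z_-,\omega_-)-2M_0\log\delta+\mathrm{const}$. Put $A=\{\omega_+,\Phi\}$ and $B=\{z_+,\Phi\}$. The contribution of $f(z_+,\omega_+)$ to $\{\chi,\Phi\}$ is
\begin{equation}\label{ABC}
A\,g(z_+,\omega_+)+B\,f_z(z_+,\omega_+).
\end{equation}
It is a Laurent series in $\omega_+$ whose coefficients are polynomial in $\omega_-$ and rational in $z_\pm$. The other contributions contain no negative powers of $\omega_+$. By (ii), neither does (\ref{ABC}). Hence (\ref{ABC}) is a polynomial in $\omega_\pm$ with coefficients rational in $z_\pm$.

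We have $\{\omega_+,\hat\Phi\}_1=\rho^{\nu-1}J^j(\nu Q+O(\ve))\ne0$, so $A$ has a pole of order exactly $w-1$ at $\delta=0$. The function $B=\rho^{-2}\Phi_\omega-\Phi_J$ has a pole of order at most $w-2$. Thus $B/A$ vanishes at $z_-=z_+$.

If $B\neq0$, it follows that $B/A$ is not a function of $(z_+,\omega_+)$ alone. Two suitable values of $(z_-,\omega_-)$ in (\ref{ABC}) then give two independent linear equations for $g$ and $f_z$, with rational coefficients and right-hand sides. This proves the lemma in that case.

If $B=0$, then by (\ref{form}) $\Phi$ does not depend on $\omega_-$, and by parity it does not depend on $\omega_+$. Then $A$ depends on $z_\pm$ only, and (\ref{ABC}) shows that $g$ is a polynomial in $\omega$. This forces $g=0$ and $V=0$, which is excluded. Q.E.D.

\begin{lemma}\label{radical}
Let $W=\varphi\varphi_{\omega\omega}-3\varphi_\omega^2$. Then $W^\nu Q^5$ does not depend on $\omega$.
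\end{lemma}

\noindent{\bf Proof.} In (\ref{K}) we substitute $\sigma=n\cdot x=\delta t/2$ and put $\sigma_y=\sigma-n\cdot y$. In this proof a prime marks quantities that belong to $y'$. By (\ref{pb}),
\begin{equation}\label{K2}
K=\frac1\rho\iint\oint\Bigl(1-\frac{(a_+a_-'+a_-a_+')\,\sigma_y\sigma_{y'}}{2a_+a_-a_+'a_-'}\Bigr)
\frac{d\sigma\,d\mu(y)\,d\mu(y')}{\sqrt{(\sigma_y^2-a_+a_-)(\sigma_{y'}^2-a_+'a_-')}} .
\end{equation}
We take the contour $|\sigma-\omega|=|\omega|/2$ and the branch of the root close to $\sigma^2-\omega^2$. Then $\rho K$ is holomorphic in the connected domain
\[
|z_\pm|<2,\qquad |\omega|>C,\qquad |\ve|<|\omega|/10
\]
for large $C$, including the points with $\delta=0$. This domain contains the real line $z_\pm=\pm1$, $\omega_\pm=iL$, for which the contour is $\gamma_+$. So (\ref{K2}) continues $K$ analytically, and the identity (iii) continues with it.

The top component $\hat K$ has weight $-1$ and is obtained by putting $\delta=0$ in the integral. Then $n=e_\pm=e$. With $a=\omega-e\cdot y$ and $\theta=\sigma-\omega$ we have $a_\pm=a\pm\ve$ and $\sigma_y=a+\theta$, and the integrand is
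\[
\Bigl(1-\frac{(aa'-\ve^2)(a+\theta)(a'+\theta)}{(a^2-\ve^2)(a'^2-\ve^2)}\Bigr)
\frac{1}{\sqrt{(2a\theta+\theta^2+\ve^2)(2a'\theta+\theta^2+\ve^2)}} .
\]
We expand it in $\ve^2$ on the contour and write $\beta=1/a$. Up to terms of order $\ve^4$, the two factors are
\begin{gather*}
-(\beta+\beta')\theta+O(\theta^2)-\ve^2\bigl(\beta^2-\beta\beta'+\beta'^2+O(\theta)\bigr),\\
\frac{\sqrt{\beta\beta'}}{2\theta}\Bigl(1+O(\theta)-\ve^2\,\frac{\beta+\beta'+O(\theta)}{4\theta}\Bigr).
\end{gather*}
The only pole inside the contour is $\theta=0$, and the residue of the product is $-\frac38\ve^2\sqrt{\beta\beta'}\,(\beta-\beta')^2$. The integrals of $\beta^{1/2}$, $\beta^{3/2}$, $\beta^{5/2}$ with respect to $\mu$ are $\varphi$, $-2\varphi_\omega$, $\frac43\varphi_{\omega\omega}$. Therefore
\[
\hat K=-2\pi i\,\rho^{-5}J^2\bigl(W+O(\ve^2)\bigr).
\]
The component of highest weight in (iii) is $\{\hat K,\hat\Phi\}_1=0$. Its term of lowest order in $J$ gives $\nu W_\omega Q+5WQ_\omega=0$. Q.E.D.

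\begin{lemma}\label{two}
As a rational function of $\omega$, $g$ has at most two poles, counted with multiplicity.
\end{lemma}

\noindent{\bf Proof.} Fix a generic $z$. Primes now denote derivatives in $\omega$. The series $\varphi$ is obtained from $g$ by replacing $\omega^{-\ell-1}$ with $4^{-\ell}\binom{2\ell}{\ell}\omega^{-\ell-1/2}$. This linear operation sends $(\omega-c)^{-1}$ to $(\omega-c)^{-1/2}$. Differentiation in $c$ shows that it sends $(\omega-c)^{-k}$ to a nonzero multiple of $(\omega-c)^{1/2-k}$.

Let $c_i$ be the distinct poles of $g$ and $k_i$ their orders. Then $\varphi=\sum_i\varphi_i$, where $\varphi_i$ is a combination of the powers $(\omega-c_i)^{1/2-k}$, $1\le k\le k_i$, with lowest exponent $s_i=\frac12-k_i$. Accordingly $W=\sum_iW_i+\sum_{i<l}W_{il}$, where
\[
W_i=\varphi_i\varphi_i''-3\varphi_i'^2,\qquad
W_{il}=\varphi_i\varphi_l''+\varphi_i''\varphi_l-6\varphi_i'\varphi_l' .
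\]
The function $W_i$ is rational and has no pole other than $c_i$. Its term $(\omega-c_i)^{2s_i-2}$ carries the factor $-s_i(2s_i+1)$. Hence $W_i=0$ if $k_i=1$, and $W_i$ has a pole of order $2k_i+1$ otherwise.

No $W_{il}$ vanishes identically. Indeed, if $\varphi_l$ vanishes to order $s\ge0$ at $c_i$, the lowest term of $W_{il}$ at $c_i$ carries the factor
\[
s_i(s_i-1)+s(s-1)-6s_is>0 .
\]

The sign changes of the roots $\sqrt{\omega-c_i}$ are automorphisms of the field that these roots generate over $\C(\omega)$. The functions $\sum_iW_i$ and $W_{il}$, $i<l$, belong to distinct characters of this group. By Lemma \ref{radical}, $W^\nu=\mathrm{const}/Q^5$ is rational, so each automorphism multiplies $W$ by a constant. At most one of these components can therefore be nonzero.

It follows that $g$ has at most two distinct poles. If it has two, then $W_1+W_2=0$, so $k_1=k_2=1$. If it has one, then $W=W_1$. Since $\deg_\omega Q\le\nu$, the pole of $W$ has order at most $5$, so $k_1\le2$. Q.E.D.

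\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We first examine the potentials in (c). Their generating functions are, respectively,
\begin{equation}\label{list}
g=\frac{m_1}{\omega-ae_3}+\frac{m_2}{\omega+ae_3},\qquad
g=\frac m\omega+\frac{d\,e_3}{\omega^2},\qquad
g=\frac{m\,\omega}{\omega^2-\sum_i\alpha_ie_i^2}.
\end{equation}
The first two are immediate. For the third, let $\Pi(\lambda)=\prod_i(\lambda+\alpha_i)$. It is classical \cite{Kellogg} that $U=\frac12\int_{\lambda_1}^\infty\Pi^{-1/2}d\lambda$ is the exterior potential of a unit homoeoid. This is the image of the uniform probability measure on the unit sphere under $y_i\mapsto\sqrt{\alpha_i}\,y_i$. Its odd moments vanish, and its even ones are $(\sum_i\alpha_ie_i^2)^k/(2k+1)$ for $\ell=2k$. The function $-x\cdot\nabla U$ is harmonic, and its $\ell$th moment is $\ell+1$ times that of $U$. Finally,
\[
x\cdot\nabla\lambda_1=\frac{2}{\sum_ix_i^2/(\alpha_i+\lambda_1)^2}=\frac{2\Pi(\lambda_1)}{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)} .
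\]
Thus (\ref{E3}) equals $-m\,x\cdot\nabla U$ and has the stated generating function.

The potential (\ref{E1}) has St\"ackel form in prolate or oblate spheroidal coordinates, (\ref{E2}) in spherical coordinates, and (\ref{E3}) in ellipsoidal coordinates. Separation of the Hamilton--Jacobi and Schr\"odinger equations provides two further independent commuting integrals of order at most two \cite{MSVW}. Hence (c) implies (a) and (b).

Now assume (a) or (b). Lemma \ref{count} gives an admissible function of positive index, and this is all that we use from here on. By Lemmas \ref{rational} and \ref{two}, $g$ is rational. In lowest terms its denominator is $\omega-h$ or $(\omega-h)^2-q$, with $h$ and $q$ rational in $z$. The poles satisfy $|\omega|\le r_0\|e(z)\|$, so $h$ and $q$ are polynomials in $z$ of degrees at most $2$ and $4$. They are thus the values at $e(z)$ of a unique linear form and a unique trace-free quadratic form. These forms are real, because the $M_\ell$ have real coefficients and the denominator is unique.

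A translation of the origin by a vector $c$ shifts $\omega$ by $e\cdot c$, so we may assume $h=0$. A linear denominator then gives the Kepler potential. Otherwise
\[
g=\frac{M_0\,\omega+M_1(e)}{\omega^2-q(e)},
\]
and there are three cases.

If $q=0$, we rotate the dipole moment onto the third axis and obtain (\ref{E2}).

If $q\ne0$ and $M_1=0$, we diagonalize $q$. Adding a multiple of $e\cdot e=0$, we can write $q=\sum_i\alpha_ie_i^2$ with all $\alpha_i>0$. For distinct $\alpha_i$ we obtain (\ref{E3}). If $\alpha_1=\alpha_2$, then $q=a^2e_3^2$ on the cone with $a^2$ real, and we obtain (\ref{E1}) with $m_1=m_2$.

If $q\ne0$ and $M_1\ne0$, the residue of $g\,d\omega$ at $\omega=\sqrt q$ is $\frac12(M_0+M_1/\sqrt q)$. By Lemma \ref{rational}, $g_z=\partial_\omega f_z$ is the derivative of a rational function, so this residue does not depend on $z$. Hence $q$ is a constant multiple of $M_1^2$ on the cone. After a rotation $M_1=d\,e_3$ and $q=a^2e_3^2$, with $d$ and $a^2$ real. We obtain (\ref{E1}) with $m_{1,2}=\frac12(M_0\pm d/a)$. Q.E.D.

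\section{Special cases}

\subsection{Axial symmetry: the third integral}

For axially symmetric fields we can describe all integrals, whether or not they commute with the angular momentum $L_3=x_1p_2-x_2p_1$.

\begin{theorem}\label{axial}
Let $V$ be an exterior potential that is symmetric about the $x_3$-axis and is not congruent to (\ref{E1}) or (\ref{E2}). Then every classical or quantum integral, of any order, is a polynomial in $H$ and $L_3$.
\end{theorem}

\noindent{\bf Proof.} By (\ref{list}), the potential (\ref{E3}) has no axis of symmetry. The proof of Theorem \ref{main} therefore shows that every nonzero admissible function has index zero. In particular $L_3$, which is nonconstant and linear in $x$, has index zero and weight $2$.

Let $\Psi\neq0$ be admissible and commute with $L_3$, and let $2j$ be its weight. By Lemma \ref{count}, subtracting a multiple of $L_3^j$ lowers its weight. Both functions have the parity $(-1)^j$ of their top component, so the difference is admissible. By induction $\Psi$ is a polynomial in $L_3$ on $Z$.

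The leading terms of the integrals of order $N$ form, together with zero, a finite-dimensional space that is invariant under rotations about the axis. It is spanned by eigenvectors of these rotations. Let $\Phi$ be one of them and let $\bar\Phi$ be the polynomial with conjugate coefficients. It is the leading term of the conjugate, or formally adjoint, integral. So $\Phi\bar\Phi$ is admissible and invariant, and is a nonzero polynomial in $L_3$ on $Z$.

Fix a complex unit vector $p\ne(0,0,\pm1)$. On the plane of lines with direction $p$, the function $L_3$ is a nonzero linear form, and $\Phi$ divides a polynomial in it. Hence $\Phi=c(p)P_p(L_3)$ with $P_p$ monic. The degrees of $\Phi$ and $\bar\Phi$ in $L_3$ have constant sum and cannot exceed their generic values, so they are constant. Thus $c$ is a rational function with no zeros or poles away from $(0,0,\pm1)$. It is constant along the generic lines of both rulings of the complex sphere, and hence constant. The polynomial $P_p$ varies continuously in a finite set, so it is constant too.

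Every leading term of order $N$ is therefore a polynomial in $L_3$ on $Z$. By homogeneity and parity it equals $\sum_jc_jL_3^j(p\cdot p)^{(N-j)/2}$, with $N-j$ even. Subtracting $\sum_jc_jL_3^j(2H)^{(N-j)/2}$ lowers the order of the integral, and induction on $N$ completes the proof. Q.E.D.

\subsection{Fixed centres and one-electron molecules}

For point sources of strengths $m_i$ at distinct points $y_i$ we have $g=\sum_im_i/(\omega-e\cdot y_i)$. For generic $e$ the poles are distinct.

\begin{corollary}
The classical and quantum problems of three or more fixed centres in space are not integrable by polynomial integrals. This holds for all positions of the centres, including collinear ones, and all nonzero strengths of either sign.
\end{corollary}

\subsection{Planets and ellipsoids}

The moments of the functions (\ref{list}) obey a linear recurrence of order two, so their $3\times3$ Hankel determinant vanishes. This gives a test that involves only finitely many moments.

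\begin{corollary}
Let $M_0\ne0$ and place the origin at the centre of mass. If $H$ is integrable, then $M_0(M_2M_4-M_3^2)=M_2^3$ on the cone $e\cdot e=0$.
\end{corollary}

For an axially symmetric planet with the usual zonal coefficients $J_\ell$, the condition reads $J_2J_4=J_3^2-J_2^3$. The terrestrial values $J_2\approx1.083\times10^{-3}$ and $J_3\approx-2.53\times10^{-6}$ would require $J_4\approx-1.17\times10^{-6}$, whereas $J_4\approx-1.62\times10^{-6}$. By Theorem \ref{axial}, the zonal field of the Earth has no third polynomial integral, whatever its higher harmonics are.

A homogeneous solid ellipsoid with squared semi-axes $\alpha_i$ has $M_2=M_0q/5$, $M_3=0$ and $M_4=3M_0q^2/35$, where $q=\sum_i\alpha_ie_i^2$. It passes the test only if it is a ball.

\section{Conclusions}

Theorem \ref{main} shows that integrals of higher order add nothing to the list of integrable exterior potentials, and that quantum mechanics adds nothing to the classical list. Theorem \ref{axial} settles the question of a third polynomial integral for all axially symmetric exterior fields. Both rest on Theorems \ref{classical} and \ref{quantum}, which use only three of the determining equations. The classical and quantum answers agree because the quantum correction to the third equation is linear in $V$ and cancels along a loop on which $V$ changes sign.

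Two questions are not settled here. The first is whether a field without axial symmetry, other than (\ref{E3}), can have a single polynomial integral independent of $H$. Our proof shows only that its leading term would have index zero. The second concerns integrals that are rational in the momenta. For these the finite type property $(*)$, on which the analytic continuation rests, is not available.

\end{document}
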